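\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{dfn}{Definition}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{remark}{Remark}
\newtheorem{problem}{Problem}
\newtheorem{oldthm}{Theorem}
\renewcommand{\theoldthm}{\Alph{oldthm}}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\numberwithin{equation}{section}

\begin{document}

\title{Jumps of the Maximum Modulus Set via Dominant Binomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Blumenthal showed in 1907 that the points where an entire function is largest
on the circles $|z|=r$ lie on analytic arcs. Already for a cubic, the maximum
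can jump from one arc to another. Pardo-Sim\'on and Sixsmith placed jumps at
$n$ prescribed radii with a polynomial of degree $2n+1$, and asked whether a
smaller degree would do. We prove that the least degree which works for all
radii lies between $(n+1)/2$ and $\lceil n/2\rceil+2$. We also lower the degree
needed for isolated maximum points, and we give polynomials of degree $d$ with
about $d^2/8$ jumps, where only linearly many were known.
\end{abstract}

\maketitle

\section{Introduction}
The \emph{maximum modulus} $M(r,f):=\max_{|z|=r}|f(z)|$ is the basic measure of
the growth of an entire function $f$. The set
\[ \M(f):=\{z\in\C \;|\; |f(z)|=M(|z|,f)\} \]
on which it is attained has been studied since the work of Blumenthal
\cite{Blu} and Hardy \cite{Har}. Its structure near the origin was described by
Hayman \cite{Hay}, and it is the subject of questions of Erd\H{o}s that have
recently seen much progress (see, e.g., \cite{PS26,Li} and the references
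therein).

The \emph{maximum modulus set} $\M(f)$ is closed and meets every circle
centered at the origin. Unless $f$ is a monomial, it is a union of analytic
arcs, some of which may reduce to points. It need not be connected.

\begin{dfn}
Following \cite{PS20}, we say that $\M(f)$ has a \emph{discontinuity of
modulus} $r>0$ if one of its connected components $\Gamma$ satisfies
$\min_{z\in\Gamma}|z|=r$. If moreover $\Gamma$ is a single point, we call it a
\emph{singleton of modulus} $r$.
\end{dfn}

Hardy gave a transcendental function with infinitely many discontinuities.
Polynomial examples came much later, the first of them confirming a conjecture
of Blumenthal.

\begin{oldthm}\cite{JL,Tyl}
There is a cubic whose maximum modulus set has a discontinuity, and a quintic
whose maximum modulus set has a singleton.
\end{oldthm}

Pardo-Sim\'on and Sixsmith then showed that any number of these can be
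prescribed.

\begin{oldthm}\label{th:PS}\cite[Thms.\ 1.2--1.4]{PS20}
Let $a_1,\ldots,a_n$ be distinct positive numbers.
\begin{enumerate}
\item[(i)] For some polynomial $p$ of degree $2n+1$, the set $\M(p)$ has
discontinuities of moduli $a_1,\ldots,a_n$.
\item[(ii)] For some polynomial $p$ of degree $4n+1$, the set $\M(p)$ has
singletons at the points $a_1,\ldots,a_n$.
\item[(iii)] For every polynomial $p$, the set $\M(p)$ has only finitely many
discontinuities.
\end{enumerate}
\end{oldthm}

They asked whether (i) and (ii) hold with smaller degrees, noting that their
method did not seem to allow this \cite[Sec.\ 1, Remark (4)]{PS20}. We know of
no later improvement. (A least-degree question for the \emph{junction points}
of $\M(p)$ is treated in \cite{Jun}.)

\begin{dfn}
Let $\delta(n)$ be the least $d$ such that, for all distinct positive
$a_1,\ldots,a_n$, there is a polynomial $p$ of degree at most $d$ for which
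$\M(p)$ has discontinuities of moduli $a_1,\ldots,a_n$. Define $\sigma(n)$ in
the same way with singletons in place of discontinuities.
\end{dfn}

Thus Theorem \ref{th:PS} gives $\delta(n)\leq 2n+1$ and $\sigma(n)\leq 4n+1$.
Our first two theorems answer both parts of the question, and the first
determines $\delta(n)$ to within $2$.

\begin{thm}\label{th:disc}
For every $n\geq 1$ we have
$\displaystyle \frac{n+1}{2}\leq\delta(n)\leq
\left\lceil\frac n2\right\rceil+2$.
\end{thm}

\begin{thm}\label{th:sing}
For every $n\geq 1$ we have
$\displaystyle \frac{3n+2}{5}\leq\sigma(n)\leq n+2$. Moreover, singletons can
be placed at any $n$ prescribed points of the positive real axis by a
polynomial of degree $3n+1$.
\end{thm}

\begin{remark}
Both lower bounds hold whenever the moduli are algebraically independent over
$\Q$, hence for almost all choices of moduli. The case $n=1$ of Theorem
\ref{th:sing} gives a cubic with a singleton.
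\end{remark}

The lower bound in Theorem \ref{th:disc} comes from counting parameters, so one
might expect that degree $d$ allows only $O(d)$ discontinuities altogether.
This is false.

\begin{thm}\label{th:many}
Let $m\geq 3$. For suitable $\lambda\in\C\setminus\{0\}$ and $\eps>0$, the
maximum modulus set of
\[ (1+\lambda z^2)(1+\lambda^2z^2)\cdots(1+\lambda^mz^2)+\eps z \]
has discontinuities of at least $\binom{m-1}{2}$ distinct moduli. On the other
hand, for every polynomial of degree $d\geq 1$ there are fewer than $5d^3$ such
moduli.
\end{thm}

\begin{corollary}\label{cor}
The least degree of a polynomial $p$ for which $\M(p)$ has discontinuities of
at least $n$ distinct (unprescribed) moduli lies between $(n/5)^{1/3}$ and
$\sqrt{8n}+6$.
\end{corollary}

The polynomials of Theorem \ref{th:PS} are real odd perturbations of a large
multiple of $1+z^2$, whose maximum moves back and forth between two rays. They
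use only a quarter of the real parameters available. We keep the idea of a
dominant binomial, but take $1+z^N$ with $N$ a large prime and perturb nearly
every coefficient. There are then $N$ competing rays, and we do not specify
which of them should tie at each radius. In the next section we will see that
rotational symmetry forces suitable ties to occur.

\section{Background on Equivariant Maps and Maximum Points}
Free actions of cyclic groups are a standard way to force many simultaneous
ties, as in the topological Tverberg theorem \cite{BSS} and in necklace
splitting \cite{Alo}. We need only Dold's Theorem \cite{Dol} (see also
\cite[Sec.\ 6.2]{Mat}): \emph{if a nontrivial finite group acts on an
$(m-1)$-connected space $X$, and acts freely and simplicially on a finite
complex $Y$ of dimension at most $m-1$, then there is no equivariant continuous
map $X\to Y$.}

Suppose a homeomorphism $\tau$ of the sphere $S^m$ generates a free action of
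$\Z/N$, where $N\geq 2$. Call a $\tau$-invariant open set $O\subseteq S^m$
\emph{split} if there is a locally constant map $\iota:O\to\Z/N$ with
$\iota(\tau q)=\iota(q)-1$ for all $q\in O$. The following covering form of
Dold's Theorem goes back to Krasnosel'skii and Schwarz.

\begin{lemma}\label{lem:cover}
The sphere $S^m$ cannot be covered by $m$ or fewer split sets.
\end{lemma}

\begin{proof}
Suppose $O_1,\ldots,O_k$ is such a cover, with maps $\iota_1,\ldots,\iota_k$.
By averaging, we can find a $\tau$-invariant partition of unity
$\chi_1,\ldots,\chi_k$ subordinate to it. Then
$q\mapsto \chi_1(q)\iota_1(q)\oplus\cdots\oplus\chi_k(q)\iota_k(q)$ is an
equivariant map to the join of $k$ copies of $\Z/N$. This join is a free
complex of dimension $k-1\leq m-1$, a contradiction.
\end{proof}

\subsection{Dominant Binomials}
Let $\C_d[z]$ be the space of polynomials of degree at most $d$, with the
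Euclidean norm on coefficients. Fix $N\geq 3$ and a compact interval
$I\subset(0,\infty)$ of positive length. Put $\omega:=e^{2\pi i/N}$ and, for
$j\in\Z/N$,
\[ A_j:=\left\{r\omega^je^{i\theta}\;\left|\; r\in I,\
|\theta|\leq\tfrac{\pi}{3N}\right.\right\}. \]
These sets are closed and pairwise disjoint. The next lemma is an analogue of
\cite[Lemma 2.2]{PS20}, which treats real perturbations of $1+z^2$.

\begin{lemma}\label{lem:branch}
There is an open ball $\Omega$ about $0$ in $\C_d[z]$ such that the following
hold for all $g\in\Omega$, with $p:=1+z^N+g$.
\begin{enumerate}
\item[(i)] Every $z\in\M(p)$ with $|z|\in I$ lies in some $A_j$.
\item[(ii)] For $r\in I$, the maximum $v_j(r,g)$ of $|p|$ on
$A_j\cap\{|z|=r\}$ is attained at a single point $z_j(r,g)$. Both $v_j$ and
$z_j$ are real analytic on $I\times\Omega$.
\item[(iii)] $v_j(r,g)=1+r^N+\re g(r\omega^j)+O(\|g\|^2)$, uniformly for
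$r\in I$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $g=0$ we have $|p(re^{i\theta})|^2=1+r^{2N}+2r^N\cos N\theta$. On the arcs
$A_j\cap\{|z|=r\}$, the second $\theta$-derivative of this function is at most
$-N^2r^N$. At the endpoints of these arcs, and outside them, the function is
below its maximum by at least $r^N$. So for all small $g$, uniformly in $r$,
the maximum over the circle is attained only on the arcs, and on each arc
there is a unique maximum, which is interior and nondegenerate. The analytic
Implicit Function Theorem now gives (ii). Since the $\theta$-derivative of
$|p|$ vanishes at $z_j(r,0)=r\omega^j$, the first variation of $v_j$ at $g=0$
equals that of $|1+r^N+g(r\omega^j)|$. This gives (iii).
\end{proof}

A tie between two branches $v_j$ need not produce a discontinuity if it
persists for all $r$, as happens for conjugate rays when $g$ is real. We will
exclude all persistent ties at the cost of one split set.

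Let $d\geq 3$. By Bertrand's Postulate we can choose an odd prime $N$ with
$d/2<N\leq d$. Then $E:=\{1,\ldots,d\}\setminus\{N\}$ contains no multiple of
$N$. Hence the isometry $(\tau q)(z):=q(\omega z)$ generates a free action of
$\Z/N$ on the sphere
\[ S:=\Big\{q=\sum_{k\in E}c_kz^k \;\Big|\; \|q\|=1\Big\}, \]
which has dimension $2d-3$. Note also that, for small $\eps>0$,
\begin{equation}\label{eq:equiv}
v_j(r,\eps\,\tau q)=v_{j+1}(r,\eps q).
\end{equation}

\begin{lemma}\label{lem:persist}
There are a split set $U\subset S$ and an $\eps>0$, with
$\eps S\subset\Omega$, such that for every $q\in S\setminus U$ no two of the
$N$ functions $r\mapsto v_j(r,\eps q)$ coincide identically on $I$.
\end{lemma}

\begin{proof}
For $s\in\Z/N$ let $L_s$ be the set of $q\in S$ such that $c_k\omega^{sk}$ is
real for all $k\in E$. These sets are compact, and $\tau L_s=L_{s-1}$. They are
pairwise disjoint, because $\omega^{(s-s')k}$ is not real when $s\neq s'$ and
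$k\in E$. So a sufficiently small open metric neighborhood $U$ of their union
is split.

Given $j\neq l$, write $j=s+u$ and $l=s-u$ in $\Z/N$, so that $u\neq 0$. Then
\[ \re\big(q(r\omega^j)-q(r\omega^l)\big)=
-2\sum_{k\in E}\sin\Big(\frac{2\pi uk}{N}\Big)
\operatorname{Im}(c_k\omega^{sk})\,r^k. \]
None of the sines is zero, so this polynomial in $r$ vanishes identically only
if $q\in L_s$. By compactness there is a $\kappa>0$ such that its maximum
absolute value on $I$ is at least $\kappa$, for all $j\neq l$ and all
$q\in S\setminus U$. By Lemma \ref{lem:branch}(iii), the maximum of
$|v_j(r,\eps q)-v_l(r,\eps q)|$ on $I$ is then at least
$\kappa\eps-O(\eps^2)$, which is positive for small $\eps$.
\end{proof}

We can now prove the result behind our upper bounds for $\delta(n)$ and
$\sigma(n)$.

\begin{prop}\label{pr:ties}
Let $a_1,\ldots,a_n$ be distinct positive numbers, let
$m_1,\ldots,m_n\in\{1,2\}$, and suppose that $m_1+\cdots+m_n\leq 2d-4$. Then
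there is a $p\in\C_d[z]$ such that $\M(p)$ has a discontinuity of modulus $a_i$
for every $i$, and a singleton of modulus $a_i$ whenever $m_i=2$.
\end{prop}

\begin{proof}
The hypothesis forces $d\geq 3$. Choose $I$ with all the $a_i$ in its interior,
and take $N$, $S$, $U$, and $\eps$ as above. For each $i$, define two subsets
of $S$ in terms of the $N$ numbers $v_j(a_i,\eps q)$:
\begin{itemize}
\item $q\in O_i$ if one of these numbers, say the $j$th, is strictly greater
than the other $N-1$. Here we set $\iota(q):=j$.
\item $q\in O'_i$ if two of them, say the $j$th and the $l$th, are both
strictly greater than the other $N-2$. Here we set
$\iota(q):=(j+l)/2\in\Z/N$.
\end{itemize}
Both sets are open, and on each the map $\iota$ is well defined and locally
constant. By \eqref{eq:equiv}, both are split.

Now consider $U$, all the $O_i$, and those $O'_i$ with $m_i=2$. These are at
most $2d-3=\dim S$ split sets, so by Lemma \ref{lem:cover} some $q\in S$ lies
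in none of them. Put $p:=1+z^N+\eps q$, and suppress $\eps q$ from the
notation for $v_j$ and $z_j$.

Fix $i$, write $a:=a_i$, and let $J$ be the set of $j$ maximizing $v_j(a)$.
Since $q\notin O_i$ we have $|J|\geq 2$. If $m_i=2$ then also $q\notin O'_i$,
so $|J|\geq 3$. Since $q\notin U$, the analytic functions $v_j$ take pairwise
distinct values for $0<|r-a|<\eta$, if $\eta>0$ is small enough. So there is a
single maximizing index $j_-$ on $(a-\eta,a)$, and a single maximizing index
$j_+$ on $(a,a+\eta)$. By continuity, $j_\pm\in J$. By Lemma
\ref{lem:branch}, the part of $\M(p)$ in the annulus $a-\eta<|z|<a+\eta$ is
exactly
\[ z_{j_-}\big((a-\eta,a)\big)\ \cup\ \{z_j(a)\;|\;j\in J\}\ \cup\
z_{j_+}\big((a,a+\eta)\big). \]

If $J$ contains an index $j\notin\{j_-,j_+\}$, then $z_j(a)$ is an isolated
point of $\M(p)$, and we have a singleton of modulus $a$. This is always the
case when $|J|\geq 3$. Otherwise $J=\{j_-,j_+\}$ and $j_-\neq j_+$. Then
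$\{z_{j_+}(a)\}\cup(\M(p)\cap\{|z|>a\})$ is open and closed in $\M(p)$, so the
component containing $z_{j_+}(a)$ has least modulus $a$.
\end{proof}

\subsection{Supporting Results on Critical Values}
A monomial has no discontinuities. For any other $p$, the set $\M(p)$ is
unchanged when we divide $p$ by a constant or a power of $z$, and it is merely
rotated when we rotate $z$. So in bounding the degree from below we may assume
that $p$ is \emph{normalized}:
\[ p(z)=c_0+c_1z+\cdots+c_dz^d,\qquad d\geq 1,\quad c_0=1,\quad c_d>0. \]
Let $K$ be the field generated over $\Q$ by the $c_k$ and their conjugates.
Its transcendence degree is at most $2d-1$. We write $\bar p$ for the
polynomial with coefficients $\bar c_k$.

\begin{prop}\label{pr:alg}
Let $p$ be normalized of degree $d$. There is a nonzero $R\in K[\rho]$, of
degree less than $5d^3$, such that $R(a^2)=0$ whenever $\M(p)$ has a
discontinuity of modulus $a$.
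\end{prop}

\begin{proof}
Put $F(\rho,z):=p(z)\bar p(\rho/z)$, so that $F=|p(z)|^2$ when $|z|^2=\rho$,
and let
\[ G(\rho,z):=z^{d+1}\frac{\partial F}{\partial z}
=\sum_{k,l=0}^d(k-l)\,c_k\bar c_l\,\rho^lz^{d+k-l}. \]
This polynomial has total degree $2d$. As a polynomial in $z$, it has leading
term $dc_dz^{2d}$ and constant term $-dc_d\rho^d$. Let $Z$ be the set of its
roots in an algebraic closure of $K(\rho)$. Each $\zeta\in Z$ is then nonzero
and integral over $K[\rho]$, and all its branches are $O(|\rho|)$ as
$\rho\to\infty$. The same is true of $\rho/\zeta$, which is a root of the
corresponding polynomial for $\bar p$.

Let $W:=\{F(\rho,\zeta)\;|\;\zeta\in Z\}$. Each element of $W$ is a $K$-linear
combination of the products $\zeta^k(\rho/\zeta)^l$ with $0\leq k,l\leq d$.
Such a product equals $\rho^l\zeta^{k-l}$ if $k\geq l$, and
$\rho^k(\rho/\zeta)^{l-k}$ otherwise. So the elements of $W$ are integral over
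$K[\rho]$, and their branches are $O(|\rho|^d)$. Define
\[ R:=\prod_{\zeta\neq\zeta'}(\zeta-\zeta')\cdot\prod_{w\neq w'}(w-w'), \]
the products being over ordered pairs of distinct elements of $Z$ and $W$,
respectively. Each product is nonzero, Galois invariant, and integral over
$K[\rho]$, and so lies in $K[\rho]$. Furthermore,
$\deg R\leq 2d(2d-1)(d+1)<5d^3$.

Suppose $a>0$ and $R(a^2)\neq 0$. Near $\rho=a^2$ we can regard the elements
of $Z$ as holomorphic germs with distinct nonzero values at $a^2$. The
elements of $W$ are then also holomorphic germs with distinct values at $a^2$.
A point of $\M(p)$ on the circle $|z|^2=\rho>0$ is a critical point of $F$ on
that circle, and hence a root of $G$. So any point of $\M(p)$ of modulus $a$
is $\zeta(a^2)$ for some $\zeta\in Z$. Put $w:=F(\rho,\zeta)$.

For $\rho>0$ we have $F(\rho,\rho/\bar z)=\overline{F(\rho,z)}$, so the
reflection $z\mapsto\rho/\bar z$ permutes the roots of $G$. For real $\rho$
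near $a^2$ there is only one root near $\zeta(a^2)$, and it must therefore be
fixed. That is, $|\zeta(\rho)|^2=\rho$. Next, $M(\sqrt\rho,p)^2$ is continuous,
and at each such $\rho$ it is the value of some germ in $W$. As $w$ is the
only germ in $W$ with value $M(a,p)^2$ at $a^2$, we get
$M(\sqrt\rho,p)^2=w(\rho)$ near $a^2$. Hence $\zeta(\rho)\in\M(p)$ for all real
$\rho$ near $a^2$. Every component of $\M(p)$ meeting $|z|=a$ thus contains
points of smaller modulus, so there is no discontinuity of modulus $a$.
\end{proof}

Singletons satisfy one further constraint. Put $\gamma(z):=zp'(z)/p(z)$. The
derivative of $\log|p|$ with respect to $\arg z$ is
$-\operatorname{Im}\gamma$, so $\gamma$ is real on $\M(p)$.

\begin{lemma}\label{lem:weights}
Suppose $\M(p)$ has a singleton of modulus $a$. Then there are a set
$X\subseteq\M(p)\cap\{|z|=a\}$ of at most three points, and real numbers
$(\mu_z)_{z\in X}$, not all zero, with
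$\sum_{z\in X}\mu_z=\sum_{z\in X}\mu_z\gamma(z)=0$.
\end{lemma}

\begin{proof}
If $\M(p)$ has at least three points of modulus $a$, we need only solve two
homogeneous real linear equations in three unknowns. So suppose it has at most
two, and let $z$ be the singleton. By Theorem \ref{th:PS}(iii), the closed set
$\M(p)$ has finitely many components, so $z$ is isolated in it. For each
$r\neq a$ choose $z_r\in\M(p)$ of modulus $r$. As $r\to a$, the points $z_r$
must tend to a second point $z'\in\M(p)$. From $|p(zr/a)|\leq|p(z_r)|$ and
$|p(z_ra/r)|\leq|p(z)|$ we get
\[ \log|p(zr/a)|-\log|p(z)|\leq\log|p(z_r)|-\log|p(z_ra/r)|. \]
With $x:=\log(r/a)$, this says that $\gamma(z)x\leq\gamma(z')x+o(|x|)$. Since
$x$ takes both signs, $\gamma(z)=\gamma(z')$, and the weights $1$ and $-1$
will do.
\end{proof}

\section{The Proofs of the Main Results}

\subsection{Theorem \ref{th:disc}}
The upper bound is Proposition \ref{pr:ties} with all $m_i=1$ and
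$d=\lceil n/2\rceil+2$.

For the lower bound, let $a_1,\ldots,a_n$ be algebraically independent over
$\Q$. Suppose $p$ is normalized of degree $d$ and $\M(p)$ has discontinuities
of these moduli. By Proposition \ref{pr:alg}, every $a_i$ is algebraic over
$K$. Hence $n\leq 2d-1$. \qed

\subsection{Theorem \ref{th:sing}}
The bound $\sigma(n)\leq n+2$ is Proposition \ref{pr:ties} with all $m_i=2$.

For the lower bound, again let $a_1,\ldots,a_n$ be algebraically independent.
Suppose $p$ is normalized of degree $d$ and $\M(p)$ has singletons of these
moduli. For each $a_i$ take the set $X_i$ and the weights from Lemma
\ref{lem:weights}, and define real linear functionals on $\C_d[z]$ by
\[ \ell_i(g):=\sum_{z\in X_i}\mu_z\re\frac{g(z)}{p(z)}. \]
Let $V$ be their common kernel, and put $k:=\min(n,\lfloor(d+1)/3\rfloor)$. The
sets $X_1,\ldots,X_k$ are disjoint and have at most $d+1$ points in all. By
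Lagrange interpolation, $\ell_1,\ldots,\ell_k$ are independent, so
\begin{equation}\label{eq:dim}
\dim_\R V\leq 2d+2-k.
\end{equation}

We now find $n+3$ independent elements of $V$. The conditions on the weights
show that $p$, $ip$, and $izp'$ lie in $V$. Next, let $D:\R\to\R$ be any
derivation of the field $\R$. Extend it to $\C$ by $D(x+iy):=Dx+iDy$, and let
$p^D$ be the polynomial obtained by applying $D$ to the coefficients of $p$.
For $z\in X_i$ we have $M(a_i,p)^2=p(z)\overline{p(z)}$ and $a_i^2=z\bar z$,
and $\gamma(z)$ is real. Applying $D$ to these identities between numbers gives
\[ \frac{D\big(M(a_i,p)\big)}{M(a_i,p)}
=\re\frac{p^D(z)+p'(z)Dz}{p(z)}
=\re\frac{p^D(z)}{p(z)}+\gamma(z)\frac{Da_i}{a_i}. \]
Multiplying by $\mu_z$ and summing over $X_i$, we get $\ell_i(p^D)=0$. So
$p^D\in V$.

Since the $a_i$ can be included in a transcendence basis of $\R$ over $\Q$,
there are derivations $D_1,\ldots,D_n$ with $D_ja_j=1$, and $D_ja_l=0$ for
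$l\neq j$. Suppose that
\[ p^D+bp+t\,izp'=0,\qquad\text{where } D=\sum_j t_jD_j,\quad t_j,t\in\R,
\quad b\in\C. \]
The constant term gives $b=0$. The imaginary part of the coefficient of $z^d$
then gives $t=0$. So $p^D=0$, that is, $D$ vanishes on $K$. By Proposition
\ref{pr:alg} each $a_j$ is algebraic over $K$, and thus $t_j=Da_j=0$. Hence
$p^{D_1},\ldots,p^{D_n},p,ip,izp'$ are independent over $\R$, and
\eqref{eq:dim} yields $n+k\leq 2d-1$. If $k=n$ then $d>n\geq(3n+2)/5$.
Otherwise $k\geq(d-1)/3$, and again $d\geq(3n+2)/5$.

Finally, let $a_1,\ldots,a_n$ be arbitrary distinct positive numbers. We place
singletons at these points. Let $Q$ be the real span of the $2n$ monomials
$z^k$ with $1\leq k\leq 3n$ and $3\nmid k$. By Descartes' Rule of Signs, a
nonzero element of $Q$ has at most $2n-1$ positive roots, counted with
multiplicity. So $q\mapsto(q(a_i),q'(a_i))_{i=1}^n$ is an isomorphism
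$Q\to\R^{2n}$. In particular, some $q_0\in -z^{3n+1}+Q$ vanishes to order at
least $2$ at every $a_i$. By Descartes' Rule again, these roots are exactly
double, and $q_0$ has no other positive roots. As $q_0(r)<0$ for large $r$, we
have $q_0''(a_i)<0$ for all $i$.

Apply Lemma \ref{lem:branch} with $N=3$, $d=3n+1$, and the $a_i$ in the
interior of $I$. For real $g$, symmetry under conjugation gives $z_0(r,g)=r$
and $v_1=v_2$. For $q\in -z^{3n+1}+Q$ near $q_0$, the function
\[ h(r,q,\eps):=\frac{v_1(r,\eps q)-v_0(r,\eps q)}{\eps} \]
extends analytically to $\eps=0$, with $h(r,q,0)=-\frac32q(r)$. By the Implicit
Function Theorem, for small $\eps>0$ there is such a $q$ with
$h=\partial_rh=0$ and $\partial_r^2h>0$ at every $r=a_i$. So $v_0=v_1=v_2$ at
$a_i$, while $v_0<v_1$ at all other nearby radii. Each $a_i$ is therefore an
isolated point of $\M(1+z^3+\eps q)$. \qed

\subsection{Theorem \ref{th:many}}
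The upper bound follows from Proposition \ref{pr:alg}. For the lower bound, we
make the two opposite maxima of an even polynomial spiral around the origin.
The term $\eps z$ chooses between them, and its choice changes many times per
turn.

Fix $\alpha\in(0,\pi)$ so close to $\pi$ that $(j-\frac12)\alpha>(j-1)\pi$ for
all $j\in\{2,\ldots,m-1\}$. For small $t>0$ put
\[ \lambda:=t^2e^{i\alpha},\qquad P(z):=\prod_{k=1}^m(1+\lambda^kz^2),\qquad
p(z):=P(z)+\eps z. \]
Since $P$ is even, $|p(z)|^2-|p(-z)|^2=4\eps|z|^2\re(P(z)/z)$. Consequently
\begin{equation}\label{eq:sign}
\re\big(P(z)/z\big)\geq 0\qquad\text{for all } z\in\M(p)\setminus\{0\}.
\end{equation}

Fix $j\in\{2,\ldots,m-1\}$, and write $u:=t\lambda^jz^2$, $s:=|u|$, and
$\theta:=\arg z$. Extracting $\lambda^kz^2$ from each of the first $j$ factors,
we obtain
\[ P(z)=\lambda^{j(j+1)/2}z^{2j}H(u),\qquad
H(u)=1+t(u^{-1}+e^{i\alpha}u)+O(t^2), \]
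uniformly for $u$ in compact subsets of $\C\setminus\{0\}$. Write
$s^{-1}+se^{i\alpha}=b(s)e^{i\beta(s)}$, where $b(s)>0$ and $\beta$ increases
from $0$ to $\alpha$ as $s$ runs through $(0,\infty)$. Then
\begin{equation}\label{eq:H}
|H(u)|=1+t\,b(s)\cos\big(2\theta-2\theta_0(s)\big)+O(t^2),\qquad
\theta_0(s):=-\tfrac12\big(j\alpha+\beta(s)\big).
\end{equation}

The function $\Phi(s):=\frac12j(j+1)\alpha+(2j-1)\theta_0(s)$ does not depend
on $t$. It decreases through an open interval of length
$(j-\frac12)\alpha>(j-1)\pi$. So we can choose $s_1<\cdots<s_j$ such that the
numbers $\cos\Phi(s_l)$ are nonzero and alternate in sign. Choose
$\eta\in(0,\pi/4)$ so that none of these signs changes when $\Phi(s_l)$ is
moved by at most $2j\eta$. In the annulus $B_j:=\{s_1\leq s\leq s_j\}$,
consider the disjoint closed sets
\[ T_+:=\{z\in B_j \;|\; \theta \text{ is within } \eta \text{ of }
\theta_0(s) \text{ modulo } 2\pi\},\qquad T_-:=-T_+. \]

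Now take $t$ so small that the following hold for every $j$. First, the annuli
$B_j$, on which $|z|^2=s\,t^{-2j-1}$, are pairwise disjoint. Second,
$|\arg H|\leq\eta$ on $B_j$. Third, $M(|z|,P)-|P(z)|$ has a positive lower
bound on $B_j\setminus(T_+\cup T_-)$, as \eqref{eq:H} allows. Then take
$\eps>0$ so small that $\M(p)\cap B_j\subseteq T_+\cup T_-$ for every $j$.

At a point of $T_+$ with $s=s_l$, the argument of $P(z)/z$ is within
$(2j-1)\eta+\eta=2j\eta$ of $\Phi(s_l)$. So $\re(P(z)/z)$ has the sign of
$\cos\Phi(s_l)$ there, and the opposite sign at the corresponding points of
$T_-$. By \eqref{eq:sign}, the points of $\M(p)$ on the circles
$s=s_1,\ldots,s_j$ lie alternately all in $T_+$ and all in $T_-$.

Suppose, say, that they lie in $T_+$ for $s=s_l$ and in $T_-$ for $s=s_{l+1}$.
Then $\M(p)$ is the disjoint union of its intersections with the two closed
sets
\[ \{s\leq s_l\}\cup\big(T_+\cap\{s\leq s_{l+1}\}\big)
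\qquad\text{and}\qquad
\{s\geq s_{l+1}\}\cup\big(T_-\cap\{s\geq s_l\}\big). \]
A component of $\M(p)$ meeting the circle $s=s_{l+1}$ lies in the second set,
so its least value of $s$ belongs to $(s_l,s_{l+1}]$. We thus get
discontinuities of $j-1$ distinct moduli in $B_j$, and
$\sum_{j=2}^{m-1}(j-1)=\binom{m-1}{2}$ in total. \qed

\subsection{Corollary \ref{cor}}
The lower bound restates the last assertion of Theorem \ref{th:many}. For the
upper bound take $m=\lceil\sqrt{2n}\,\rceil+2$, so that
$\binom{m-1}{2}\geq n$ and $2m<\sqrt{8n}+6$. \qed

\section{Future Directions}
Theorem \ref{th:disc} is sharp up to an additive constant. We have not
determined the leading coefficient in Theorem \ref{th:sing}, nor the exponent
in Theorem \ref{th:many}.

\begin{problem}
Find the exact value of $\delta(n)$. Is $\sigma(n)=n+O(1)$?
\end{problem}

\begin{problem}
Does the maximum modulus set of a polynomial of degree $d$ have only $O(d^2)$
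discontinuities?
\end{problem}

For the first problem, our lower bound for $\sigma(n)$ uses the independence
of only about $d/3$ of the functionals $\ell_i$. If all $n$ of them were always
independent, the same proof would give $\sigma(n)\geq n+1$. For the second, the
polynomial $R$ of Proposition \ref{pr:alg} records every coincidence between
two critical values of $F$, whereas only coincidences at the maximum matter.

\end{document}
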